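\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\bn}{\bar\nu}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Shift of $\al$ and the conformal limit]{Shift of $\al$ and the conformal limit in perturbed generalised minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the function $\omega$ which is expected to describe the perturbed Generalised Minimal Model on a cylinder with two independent twists. We continue it meromorphically to all complex $\al$ and prove the Boos--Smirnov identity for the shift $\al\to\al+2p$ for every $p>0$. For $0<p<1$ we prove that on a thin cylinder the denominator of this identity reproduces the ratio of shifted Liouville three-point functions.
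\end{abstract}

\maketitle

\section{Introduction}

The Liouville three-point function \cite{DO,ZZ} has no continuation to central charges below one. What survives is its behaviour under the shift of one field by a screening charge, which multiplies it by a finite product of gamma-functions. The three-point function of the Generalised Minimal Model \cite{AlZ} obeys the same rule.

After the $\Phi_{1,3}$-perturbation one considers instead a field $\Phi_\al$ on a cylinder of radius $R$, with twists $\kappa,\kappa'$ at the two ends. The fermionic basis \cite{JMS,BS1} expresses the expectation values of its descendants, and of the shifted fields $\Phi_{\al+2mp}$, through one function $\omega$. Here $p$ is the coupling constant. When $\al,\kappa,\kappa'$ are unrelated this prescription is not derived from a lattice model, and it has to pass two tests. Successive shifts of $\al$ must be compatible with each other. Also, the product of gamma-functions must come back for $MR\to0$, where $M$ is the soliton mass.

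The first test is an identity between $\omega$ at $\al$ and at $\al+2p$. Jimbo, Miwa and Smirnov proved it for $\kappa=\kappa'$ \cite{JMS}. Boos and Smirnov \cite{BS2} obtained it for $\kappa\ne\kappa'$ in the region $0<p<1/2$, $0<\al<1$, using an asymptotic property of $\omega$ which is stated there without proof.

To our knowledge the second test has been checked but not proved. For equal twists its chiral version was verified in \cite{JMS} up to order $\kappa^{-8}$. For different twists the conformal limit was studied numerically in \cite{BS1}. Recently Heged\H{u}s and Roth \cite{HR1,HR2} conjectured, for equal twists and all $m$, an expression for the leading term through the conformal (kink) solutions of the integral equations. They found agreement with the three-point functions to at least 19 digits. Adler and Boos \cite{AB} solved the chiral problem with different twists at the free fermion point $p=1$, using eigenfunctions of the radial harmonic oscillator.

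We prove two results. Theorem \ref{th1} removes both restrictions of \cite{BS2}: the function $\omega$ is meromorphic in the whole $\al$-plane, it has the required asymptotics, and the shift identity holds for all $p>0$. Theorem \ref{th2} settles the second test for ground states with $0<p<1$, for independent twists and for all complex $\al$ outside a discrete set. In particular it covers any number $m$ of shifts. We do not prove Theorem \ref{th2} for $p\ge1$.

The main new ingredient is an exact solution of the linear kink equation. It is known that the kink $Q$-function is a spectral determinant of a Schr\"odinger operator \cite{V,DT,BLZ}. We show that the linear equation is solved by an overlap integral of two wave functions, one for each twist.

\section{Preliminaries}

We work in the scaling limit and use rapidities. Put $\nu=1/(p+1)$, $Z=e^z$, $X=e^x$ with $z,x$ real. The spectral parameters of \cite{BS2} are $\zeta=Z^\nu$, $\xi=X^\nu$. We write
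$$t_a=\tfrac12\cot\tfrac\pi2\bigl(\al+a(p+1)\bigr).$$

The Matsubara data are the function $\A(\te)$ of the Destri--de Vega (DDV) equation and the ratio $\rho(\te)$ of two eigenvalues of the transfer-matrix. Until Section \ref{ground} we use only the following properties, for some $0<\epsilon<\frac\pi4\min(1,p)$.
\begin{itemize}
\item[(A1)] In the strip $|\Im\te|<2\epsilon$ the function $\rho$ is holomorphic and $\Re\rho>0$. For $\Re\te\to\pm\infty$, $\log\rho$ has an asymptotic series in $e^{\mp\te},e^{\mp3\te},\dots$
\item[(A2)] On the line $\Im\te=\pm\epsilon$ the function $(1+\A^{\mp1})^{-1}$ is continuous and decays faster than any exponential.
\item[(A3)] The equation for $G$ in \eqref{def} has a unique bounded solution for at least one $\al$.
\end{itemize}
For ground states with $p<1$ they will be verified below.

Let $0<\Re\al<2$. Put $\delta_zf(z)=f(z+\pi i)-\rho(z)f(z)$ and
\begin{gather*}
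\psi(\te)=\frac{2\nu e^{\al\nu\te}}{e^{2\nu\te}-1},\qquad K(\te)=\frac{\psi(\te+\pi i)-\psi(\te-\pi i)}{2\pi i},\\
f_l(z,\te)=\frac1{2\pi i}\delta_z\psi(z-\te),\qquad f_r(\te,x)=\delta_x\psi(\te-x).
\end{gather*}
We add the subscript $\al$ when necessary. We call $\hat f(k)=\int f(\te)e^{-k\te}d\te$ the symbol of $f$. With $a=\frac12(\al-(p+1)k)$, the symbol of $\psi(\te\pm i0)$ is $-\pi(\cot\pi a\pm i)$. Let $\Delta^{-1}\psi$ have the symbol $\pi i\cot\pi a/(2\sin\pi k)$, with the principal value at $k=0$, and put $\Omega_0=\delta_z\delta_x\Delta^{-1}\psi(z-x)$.

Let $\star$ denote integration with the measure $d\te/(\rho(1+\A))$ counterclockwise along the boundary of the strip $|\Im\te|\le\epsilon$. The rescaled function $\omega$ is\footnote{The overall sign and the choice of $\Delta^{-1}$ agree with the explicit formulas for $\Omega^{(1)}$, $\Omega^{(2)}$ from which the shift identity is derived in \cite[Section 5]{BS2}. The lattice definition in that paper has the opposite sign.}
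\begin{equation}\label{def}
\Omega(Z,X|\al)=f_l\star G-\Omega_0,\qquad G+K\star G=f_r .
\end{equation}
Since $\psi_\al(-\te)=-\psi_{2-\al}(\te)$, transposition gives
\begin{equation}\label{refl}
\Omega(Z,X|\al)=\Omega(X,Z|2-\al).
\end{equation}

We rewrite \eqref{def} so that it makes sense in a wider strip. Let $\circ$ be the integral over $\mathbb R+i\epsilon$ with measure $d\te$. Then $\star=\mu-\circ$, where $\mu=\mu_0+\mu_1$,
$$\mu_0=(1-\rho^{-1})\,d\te\ \text{ on }\mathbb R+i\epsilon,\qquad
\mu_1=\frac{d\te}{\rho\,(1+\A^{\mp1})}\ \text{ on }\mathbb R\pm i\epsilon .$$
The density of $\mu$ is $O(e^{-|\te|})$. Inverting $1-K$ with respect to $\circ$, define
$$V=(1-K)^{-1}K,\quad \Psi_l=f_l(1-K)^{-1},\quad \Psi_r=(1-K)^{-1}f_r,\quad W=f_l\circ\Psi_r+\Omega_0 .$$
Then $G=\Psi_r-V\mu G$, and
\begin{equation}\label{schur}
\Omega=-W+\Psi_l\,\mu\,(1+V\mu)^{-1}\Psi_r .
\end{equation}
Introduce
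$$\n=1+\rho,\qquad \eta=\frac{1-\rho}{1+\rho},\qquad \tg=\tan\frac{\pi k}2,\qquad \cc=\cot\frac\pi2(\al-pk).$$
We treat the values $\eta_z,\eta_x,\n_z,\n_x$ as constants and use $\cot\pi a=(\cc+\tg)/(1-\cc\tg)$. The symbols are
\begin{equation}\label{symb}
\begin{gathered}
1-\hat K=\frac2{1-\cc\tg},\qquad \hat V=-\frac{1+\cc\tg}2,\qquad
\hat\Omega_0=\frac{\pi i}4\,\n_z\n_x\frac{(\cc+\tg)(\eta_z+i\tg)(\eta_x-i\tg)}{\tg(1-\cc\tg)},\\
\hat\Psi_l=\frac i4\,\n_z(\eta_z\cc+i)(1+i\tg),\qquad \hat\Psi_r=-\frac\pi2(1-i\tg)(\cc\eta_x-i)\,\n_x,\\
\hat W=\frac\pi{4i}\,\n_z\n_x\bigl(1-\eta_z\eta_x+i\tg(\eta_z-\eta_x)-\eta_z\eta_x\cc(\tg+\tg^{-1})\bigr).
\end{gathered}
\end{equation}
The denominator $1-\cc\tg$ has disappeared from all four kernels in \eqref{schur}.

Call $\tau$ admissible if $0<|\tau|<1$ and $0<\Re\al-p\tau<2$. Such $\tau$ exist precisely when
\begin{equation}\label{strip}
-p<\Re\al<2+p .
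\end{equation}
We define the four kernels by inverting their symbols on the line $\Re k=\tau$. From $W$ we subtract $\frac12\sgn\tau$ times the residue $it_0(1-\rho_z)(1-\rho_x)$ at $k=0$, which restores the principal value. This continues the kernels to the strip \eqref{strip}.

Let $\X_\tau$ be the space of functions continuous for $|\Im\te|\le\epsilon$, holomorphic inside, and such that $e^{-\tau\te}f\to0$ at infinity. Its norm is $\sup|e^{-\tau\te}f|$. The kernel $V$ is holomorphic for $|\Im\te|<4\epsilon$. Since $\mu$ decays, $V\mu$ maps $\X_\tau$ compactly to $\X_{\tau'}$ for admissible $\tau'$ with $|\tau-\tau'|<1$. In particular the null space of $1+V\mu$ does not depend on $\tau$. By (A3) and the analytic Fredholm theorem, $(1+V\mu)^{-1}$ and $\Omega$ are meromorphic in the strip \eqref{strip}. The pole of $\Psi_r$ at $\te=x$ is harmless, because $V\mu\Psi_r\in\X_\tau$.

\section{Standard asymptotics}

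By (A1), $\eta$ extends to a smooth odd function of $S=e^\te$ on the circle $\mathbb{RP}^1$. Call a function of $Z,X>0$ \emph{standard} if, after division by $\n_z\n_x$, it extends to a smooth function on $\mathbb{RP}^1\times\mathbb{RP}^1$ which is odd in each variable. Since $\n/\sqrt\rho$ is smooth and even, a standard function has all the single and double asymptotic expansions used in \cite{BS2}.

\begin{prop}\label{standard}
In the strip \eqref{strip}, $\Omega$ is a meromorphic function of $\al$ with values in the Fr\'echet space of standard functions.
\end{prop}

\begin{proof}
As in \cite{BS2}, we begin by splitting off an explicit singular part of $G$. In expressions without $\mu_1$ we can lower the line $\mathbb R+i\epsilon$ to $\mathbb R+i0$. They then become products of bounded operators in $L^2(\mathbb R,e^{-2\tau\te}d\te)$. Here $\cc,\tg$ are commuting convolutions, and $\eta,\n,\rho$ are multiplications. In \eqref{symb} the factors with subscript $z$ stand on the left and those with subscript $x$ on the right. The kernels of $\tg$ and $\tg^{-1}$ are the principal values of $-1/(\pi\sinh\te)$ and $(\coth\te+\sgn\tau)/\pi$. Put
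\begin{gather*}
F_l=\tfrac i2\,\n(i-\tg)\rho\,\n^{-1},\qquad F_r=\pi\rho\,\n^{-1}(i+\tg)\n,\\
\Sm_l=\eta\tg^{-1}+\tg\eta,\qquad \Sm_r=\tg^{-1}\eta+\eta\tg .
\end{gather*}
Multiplying out, with $\mu_0=-\eta\n/\rho$, we find
\begin{align*}
E_l&:=\Psi_l-F_l(1+\mu_0V)=\tfrac i4\,\n\,\Sm_l\cc\tg,\\
E_r&:=\Psi_r-(1+V\mu_0)F_r=-\tfrac\pi2\,\cc\tg\,\Sm_r\n,
\end{align*}
and, leaving aside the half-residue in $W$,
$$-W+\Psi_l\mu_0F_r+F_l\mu_0E_r=\tfrac{\pi i}4\,\n\bigl(1-\eta^2+\tg\Sm_r-\Sm_l\cc\tg\Sm_r\bigr)\n .$$
The term $1-\eta^2$ does not contribute for $z\ne x$. The formulas for $E_l,E_r$ extend to the strip $|\Im\te|\le\epsilon$ by analyticity.

Put $\tilde E_l=E_l-F_l\mu_1V$ and $\tilde E_r=E_r-V\mu_1F_r$. Then $G=F_r+(1+V\mu)^{-1}\tilde E_r$ and $\Psi_l=F_l(1+\mu V)+\tilde E_l$. Substituting in \eqref{schur} we get
\begin{equation}\label{smooth}
\begin{split}
\Omega={}&\tfrac{\pi i}4\,\n\bigl(\tg\Sm_r-\Sm_l\cc\tg\Sm_r\bigr)\n+\tfrac i2\sgn\tau\;t_0(1-\rho_z)(1-\rho_x)\\
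&+(F_l+E_l)\mu_1F_r+F_l\mu_1\tilde E_r+\tilde E_l\,\mu(1+V\mu)^{-1}\tilde E_r .
\end{split}
\end{equation}

Let us check that each term is standard. For $\tau>0$ the kernel of $\Sm_r$ is
$$\frac{2S^2X}\pi\cdot\frac{\eta(X)/X-\eta(S)/S}{S^2-X^2}.$$
Since $\eta$ is smooth and odd, this is smooth on the torus, even in $S$ and odd in $X$. It is $O(\min(1,|S|^2))$ together with all derivatives along the $X$-circle, and by (A1) the bound holds for $|\arg S|\le\epsilon$. For $\tau<0$ replace $|S|^2$ by $|S|^{-2}$. The kernel of $\Sm_l$ is minus the transposed kernel, with $\tau$ replaced by $-\tau$.

The functions $F_r/\n_x$ and $F_l/\n_z$ depend on $x$ and $z$ only through $1/\sinh(\te-x)$ and $1/\sinh(\te-z)$. On the lines $\Im\te=\pm\epsilon$ their derivatives along the circle grow at most exponentially in $\te$, and this growth is absorbed by $\mu_1$. Recall also that $\cc\tg=-1-2V$. Hence $E_r/\n_x$ and $\tilde E_r/\n_x$ are smooth odd functions of $X$ with values in $\X_\tau$. The same is true on the left, with $\X_{-\tau}$.

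This covers all terms of \eqref{smooth} except $\tg\Sm_r$. On even functions of $S$ the operator $\tg$ is the Hilbert transform on $\mathbb{RP}^1$. It takes smooth even functions to smooth odd ones, so this term is standard too.
\end{proof}

\section{Shift of $\al$}

Following \cite{BS2}, put
$$\Xi(Z,X)=\frac1{2i}\Bigl\{2t_1\frac XZ(1+\rho_z)(1+\rho_x)-\Bigl(t_0+t_2\frac{X^2}{Z^2}\Bigr)(1-\rho_z)(1-\rho_x)\Bigr\}.$$
Let $\Theta=\Omega+\Xi$, and
$$\Theta_1(X)=\lim_{Z\to\infty}Z\Theta,\qquad \Theta_{-1}(Z)=\lim_{X\to0}X^{-1}\Theta,\qquad \Theta_{1,-1}=\lim_{X\to0}X^{-1}\Theta_1(X).$$
In the notation of \cite{BS2}, $\Theta_{1,-1}=\Omega_{1,-1}(\al)+\Xi(\al)$. Define $\Lambda$ by
$$\Theta_{1,-1}(\al)=-4i\,t_1\,\Lambda(\al).$$

\begin{thm}\label{th1}
Let $p>0$ and assume {\rm(A1)--(A3)}. Then $\Omega$ extends to a meromorphic function of $\al\in\mathbb C$ with standard values. Moreover $\Lambda(\al)\Lambda(2-2p-\al)=1$, and in the whole plane
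\begin{equation}\label{shift}
\Bigl(\frac XZ\Bigr)^2\Omega(Z,X|\al+2p)=\Theta(Z,X|\al)-\frac{\Theta_{-1}(Z|\al)\,\Theta_1(X|\al)}{\Theta_{1,-1}(\al)} .
\end{equation}
\end{thm}

\begin{proof}
As in \cite{JMS,BS2}, the shift will turn out to be a perturbation of rank one. The strip \eqref{strip} has width $2+2p$, so it meets its own translate for every $p$. Take a generic $\al$ with $-p<\Re\al<2-p$. For small $\delta>0$, $-1+\delta$ is admissible for $\al$ and $1-\delta$ is admissible for $\al+2p$.

The symbols \eqref{symb} are invariant under $(\al,k)\to(\al+2p,k+2)$. Mark by a tilde the kernels at $\al+2p$, multiplied by $e^{-2\te}$ in the first argument and by $e^{2\te}$ in the second. They have the same symbols as the kernels at $\al$, but are inverted on $\Re k=-1-\delta$. So the only pole crossed is $k=-1$, where $(1-\hat K)^{-1}$ has the residue $-b$ with
$$b=\frac1{2\pi t_1}.$$
Put $e_\pm=e^{\pm\te}$, $v_l=\hat f_l(-1)Z^{-1}$ and $v_r=\hat f_r(-1)X$. Then
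\begin{alignat*}{2}
\tilde V&=V+b\,e_-\otimes e_+,&\qquad \tilde\Psi_l&=\Psi_l+b\,v_l\otimes e_+,\\
\tilde\Psi_r&=\Psi_r+b\,e_-\otimes v_r,&\qquad \tilde W&=W+b\,v_lv_r-\Xi .
\end{alignat*}
In the last formula $\Xi$ arises as the residue of $\hat\Omega_0e^{k(z-x)}$ at $k=-1$, plus half of its residues at $k=0$ and $k=-2$. The halves come from the two principal values.

Both $1+V\mu$ and $1+\tilde V\mu$ are invertible on $\X_{-1+\delta}+\X_{-1-\delta}$, because $V\mu$ and $\tilde V\mu$ map this space into its first and second summand respectively. Write $\mathcal T=\mu(1+V\mu)^{-1}$. The formula for the inverse of a rank one perturbation gives
\begin{equation}\label{rank1}
(X/Z)^2\,\Omega(\al+2p)=\Theta-\frac b{\Lambda_0}\,u_lu_r,
\end{equation}
where
$$\Lambda_0=1+b\,e_+\mathcal Te_-,\qquad u_l=v_l-\Psi_l\mathcal Te_-,\qquad u_r=v_r-e_+\mathcal T\Psi_r .$$
Here $\Lambda_0\ne0$, since $1+\tilde V\mu$ is invertible.

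We have $u_l=\Lambda_0v_l-\tilde\Psi_l\mathcal Te_-=\Lambda_0v_l+O(Z^{-1-\delta})$, and similarly $u_r=\Lambda_0v_r+O(X^{1+\delta})$. For $\rho=1$ one has $\hat f_l(-1)=-2it_1$ and $\hat f_r(-1)=4\pi t_1$. Therefore
$$\lim_{Z\to\infty}Zu_l=-2it_1\Lambda_0,\qquad \lim_{X\to0}X^{-1}u_r=4\pi t_1\Lambda_0 .$$
By Proposition \ref{standard} the left side of \eqref{rank1} does not contribute to these limits. Hence $\Theta_1=-\frac i\pi u_r$, $\Theta_{-1}=2u_l$ and $\Theta_{1,-1}=-4it_1\Lambda_0$. This proves \eqref{shift} for $-p<\Re\al<2-p$, together with
\begin{equation}\label{Lambda}
\Lambda=1+b\,e_+\mu(1+V\mu)^{-1}e_- .
\end{equation}
Under $\al\to2-2p-\al$ the constant $b$ changes sign and $V$ becomes the transpose of $V_{\al+2p}$. So
$$\Lambda(2-2p-\al)=1-b\,e_+\mu(1+\tilde V\mu)^{-1}e_-=1-\frac{\Lambda-1}\Lambda=\frac1\Lambda .$$

It remains to continue $\Omega$. Suppose that it is meromorphic and standard for $-p<\Re\al<N$, where $N\ge2+p$. The right side of \eqref{shift}, multiplied by $(Z/X)^2$, is meromorphic in the same region, because $\Theta_{1,-1}\not\equiv0$. It is standard except for possible poles of bounded order at $Z,X\in\{0,\infty\}$. The polar coefficients are meromorphic in $\al$ and vanish for $\Re\al<2-p$, so they vanish identically. This continues $\Omega$ to $\Re\al<N+2p$. Induction and \eqref{refl} cover the whole plane, and both identities persist by analyticity.
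\end{proof}

\section{Ground state and kink}\label{ground}

From now on $0<p<1$ and $-p<\kappa,\kappa'<p$. Put
$$r=2\pi MR,\quad L=\log\frac2r,\quad \bn=1-\nu,\quad\la=\nu\kappa,\quad
\varpi=\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2)} .$$
Thus $|\la|<\bn<\frac12$. A prime always refers to the twist $\kappa'$, never to a derivative. In this section we construct the Matsubara data and control them as $r\to0$.

\subsection{Bethe equations}
The kernel $K_0$ is positive, has integral $2\nu-1<1$, and satisfies $K_0*e^{\pm\te}=e^{\pm\te}$. Consider nondecreasing solutions of
\begin{equation}\label{bethe}
\varphi=-2\pi\la+2\pi K_0*N[\varphi],\qquad N[\varphi]=\Bigl\lfloor\frac\varphi{2\pi}+\frac12\Bigr\rfloor .
\end{equation}
We call $\varphi$ a \emph{ground state} if $\varphi-r\sinh\te$ is bounded. We call it a \emph{kink} if $\varphi-e^\te$ is bounded and $N[\varphi]=0$ near $-\infty$. In both cases $\partial\varphi>0$. The Bethe roots are defined by $\varphi(\te_n)=\pi(2n+1)$, with $n\in\mathbb Z$ and $n\ge0$ respectively. Put
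\begin{equation}\label{Q}
Q(\te)=e^{-\la\te}\prod_{n\ge0}\bigl(1-e^{2\nu(\te-\te_n)}\bigr)\prod_{n<0}\bigl(1-e^{2\nu(\te_n-\te)}\bigr).
\end{equation}
With the notation $f^\pm(\te)=f(\te\pm\pi i)$, the Matsubara data are
$$\A=e^{i\varphi}=\frac{Q^+}{Q^-},\qquad T=\frac{Q^++Q^-}Q,\qquad\rho=\frac{T'}T .$$
Let $\{\varphi\}=\varphi-2\pi N[\varphi]=2\Im\log(1+\A(\te+i0))$. Inverting $1-K_0$ turns \eqref{bethe} into the DDV equation
\begin{equation}\label{ddv}
\varphi=r\sinh\te-\frac{\pi\kappa}p-V_0*\{\varphi\}.
\end{equation}
The twist is normalised by the factor $\zeta^{-\kappa}$ in $Q$, as in \cite[Section 2]{BS2}. Our range of $\kappa$ is a full period of the twist term without its end points.

The ground state and the kink are unique. The reason is monotonicity, which Avila used in \cite{Av} for the kink equation. For two solutions, $\te_n-\tilde\te_n\to0$ as $|n|\to\infty$. If they differ, we may assume that this sequence has a positive maximum $d$, attained at some $n$. Then $N[\varphi](\te+d)\ge N[\tilde\varphi](\te)$, with strict inequality on some interval. Since $K_0>0$, this gives $\varphi(\te_n)>\tilde\varphi(\tilde\te_n)$, a contradiction. By uniqueness, changing the sign of $\kappa$ replaces the ground state by $-\varphi(-\te)$.

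\subsection{The Schr\"odinger equation}
We need the construction of \cite{DT,BLZ} and one further estimate. Consider
\begin{equation}\label{ode}
\partial_y^2f=(U+\la^2)f,\qquad U=e^{2y}-Ee^{2\bn y},\qquad E=(\varpi e^\te)^{2\nu}.
\end{equation}
It has the two solutions
\begin{align*}
Y(y,\te)&\sim e^{-y/2}\exp(-e^y),\qquad \Re y\to+\infty,\quad|\Im y|<\tfrac{3\pi}2,\\
J(y,\te)&=e^{\la(y-\te)}\sum_{m,n\ge0}a_{mn}e^{2my}(-Ee^{2\bn y})^n,\qquad a_{00}=1.
\end{align*}
All $a_{mn}$ are positive because $\la>-\bn$. The functions $Y$ and $e^{\la\te}J$ are entire in $y$ and $E$. For real $y$ their Taylor coefficients in $-E$ are positive; for $Y$ this follows by Volterra iteration from $E=0$.

The equation and the solution $J$ are invariant under the joint shift of $y$ and $\te$ by $\pm\pi i$. This shift takes $Y$ to solutions $Y_\pm\sim\mp ie^{-y/2}\exp(e^y)$. The Wronskian of $Y$ with $Y_++Y_-$ vanishes. So, with $\mathsf Q=Y\partial_yJ-J\partial_yY$, there is an entire function $\mathsf T$ such that
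\begin{equation}\label{stokes}
Y_++Y_-=\mathsf T\,Y,\qquad \mathsf Q^++\mathsf Q^-=\mathsf T\,\mathsf Q .
\end{equation}
It is convenient to use the parameters
$$\s=\nu(2-\al),\qquad\chi=\tfrac12(\al+p-1),\qquad\text{so that}\quad \s=1-2\nu\chi .$$

\begin{lem}\label{wkb}
Let $2\bn<\s<1$. As $E\to\infty$ in a closed sector avoiding the positive axis,
\begin{gather}
e^{\la\te}\mathsf Q\sim C(-E)^{-\la/2\bn}e^{\mathcal S},\qquad
\mathcal S=\frac{(-E)^{1/2\nu}}{2\varpi\cos\frac{\pi p}2},\qquad C>0,\label{asQ}\\
\frac1{\mathsf Q}\int_{\mathbb R}e^{\s y}JY'dy\sim C_\infty(-E)^{-\chi},\qquad
C_\infty=\frac{\Gamma(\chi)\Gamma(\frac12-\chi)}{4\nu\sqrt\pi}.\label{asu}
\end{gather}
\end{lem}

\begin{proof}
Define $y_0$ by $|E|e^{2\bn y_0}=1$. For real $y$ we have $|U|\asymp e^{2y}+e^{2\bn(y-y_0)}$ and $\Re\sqrt U\asymp|U|^{1/2}$. So on $[y_1,\infty)$, $y_1\ge y_0$, the Liouville--Green approximations \cite[Chapter 6]{Ol} hold with relative error $O(e^{-\bn(y_1-y_0)})$, uniformly in $E$. The beta integral gives $\int_{\mathbb R}(\sqrt U-e^y)dy=\mathcal S$. Hence
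$$Y=e^{\mathcal S}U^{-1/4}\exp\Bigl(-\int_{-\infty}^y\sqrt U\Bigr)\bigl(1+O(e^{-\bn(y-y_0)})\bigr),\qquad y\ge y_0,$$
and the same formula holds for $Y'$.

When $y-y_0$ is bounded above, the term $e^{2y}$ tends to zero. Then \eqref{ode} tends to the Bessel equation in $\xi=\sqrt{-E}\,e^{\bn y}/\bn$. The series for $J$ and the last formula show that $(-E)^{\la/2\bn}e^{\la\te}J$ and $e^{-\mathcal S}Y$ tend to positive multiples of the Bessel functions $\mathrm I_{\la/\bn}(\xi)$ and $\mathrm K_{\la/\bn}(\xi)$. Their Wronskian gives \eqref{asQ}.

Now decompose $J$ in the Liouville--Green basis at $y_1$. We see that $2\sqrt U\,JY'/\mathsf Q$ is uniformly close to $1$ on $[y_1,\infty)$, if first $y_1-y_0$ and then $|E|$ are taken large. For $y\le y_1$ we have $JY'/\mathsf Q=O(e^{2\bn(y_0-y)})$, because $\la-|\la'|>-2\bn$. This region contributes $O(|E|^{-\s/2\bn})=o(|E|^{-\chi})$. So the left side of \eqref{asu} is equivalent to $\frac12\int e^{\s y}U^{-1/2}dy=C_\infty(-E)^{-\chi}$.
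\end{proof}

Let us check that \eqref{ode} produces the kink. Since $\mathsf Q=\lim_{y\to\infty}2e^{y/2}\exp(-e^y)J$, the entire function $e^{\la\te}\mathsf Q$ has nonnegative coefficients in $-E$. It is positive at $E=0$, so it has no zeros for $E\le0$. By \eqref{asQ} its order is $1/2\nu<1$. Its zeros are real and simple by Green's identity, in which the boundary term at $-\infty$ is $O(e^{2(\la+\bn)y})$. So $\mathsf Q$ is a constant times a product \eqref{Q} over $n\ge0$.

Let $N_{\mathsf Q}$ be the counting function of these zeros, and put $\varphi=-2\pi\la+2\pi K_0*N_{\mathsf Q}$. Then $e^{i\varphi}=\mathsf Q^+/\mathsf Q^-$, and \eqref{asQ} gives $\varphi=e^\te-\pi\kappa/p+o(1)$ at $+\infty$. By \eqref{stokes}, $e^{i\varphi}=-1$ at every zero. Hence $N[\varphi]-N_{\mathsf Q}$ is nondecreasing, and it vanishes near $-\infty$. On the other hand
$$2\pi K_0*(N[\varphi]-N_{\mathsf Q})=K_0*\varphi-\varphi-2\pi\la-K_0*\{\varphi\}\to0,\qquad\te\to+\infty,$$
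since $\{\varphi\}$ oscillates rapidly with mean zero. So $N[\varphi]=N_{\mathsf Q}$. Thus $\varphi$ is the kink, which we denote by $\varphi_\kappa$, and its $T$ equals $\mathsf T$.

\subsection{Passage to the kinks}

\begin{lem}\label{data}
The ground state exists for every $r>0$, and {\rm(A1), (A2)} hold for small $\epsilon$. As $r\to0$, the functions $\A(\te+L)$, $\rho(\te+L)$ converge locally uniformly to those of the kinks. In every half-strip $\Re\te\ge-C$ they satisfy {\rm(A1), (A2)} with bounds independent of $r$. For $|\Re\te|\le L$, $\log\rho$ is uniformly bounded and
\begin{equation}\label{plateau}
\A(\te)=e^{-2\pi i\la}+O\bigl(e^{2\nu(|\Re\te|-L)}\bigr).
\end{equation}
\end{lem}

\begin{proof}
The right side of \eqref{bethe} is monotone in $\varphi$ and preserves nondecreasing functions. For a large constant $C$, independent of $r$,
$$\max\bigl(-\varphi_{-\kappa}(-\te-L),\,r\sinh\te-C\bigr)\le\min\bigl(\varphi_\kappa(\te-L),\,r\sinh\te+C\bigr).$$
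The left function is a subsolution and the right one is a supersolution. The iterates of the latter decrease. Their limit is a ground state, because the integer part is right continuous.

By \eqref{ddv}, $\varphi-r\sinh\te$ is holomorphic and bounded in a strip, uniformly in $r$. Any limit point of $\varphi(\te+L)$ solves \eqref{bethe} and lies between $-2\pi\la$ and $\varphi_\kappa$. It is therefore a kink, and equals $\varphi_\kappa$. So $\te_n-L$ converges for each $n\ge0$, and likewise $\te_n+L$ for $n<0$. We also have $r\sinh\te_n=2\pi n+O(1)$ uniformly. The products \eqref{Q} now give the convergence of $\A$ and $T$, and \eqref{plateau} for $0\le\Im\te\le\pi/2$ and near the real axis.

The root $\te_n$ contributes to $|\A|$ the factor $|v-e^{2\pi i\bn}|/|v-e^{-2\pi i\bn}|$, where $v=e^{2\nu(\te-\te_n)}$. This is less than $1$ for $0<\Im\te<\pi/2\nu$. Counting the roots near $\Re\te$, we get $|\A|\le\exp(C-c\,r\cosh\Re\te)$ in closed substrips, with uniform constants $C,c>0$. This proves (A2).

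It follows also that $T=Q^-(1+\A)/Q$ has no zeros for $|\Im\te|<\pi/2\nu$. On the real axis $T=2|Q^+|\cos(\varphi/2)/Q$. This is positive between $\te_{-1}$ and $\te_0$, hence everywhere.

Since $\te_n-\te'_n=O(1/|n|)$, the products give $\log\rho=O(1+|\te|)$ for $\epsilon\le|\Im\te|\le\pi/2$. The function $T$ is a quotient of functions of order $1/2\nu$ in $e^{\pm2\nu\te}$, so $\log T=O(e^{2|\te|})$ by the Borel--Carath\'eodory inequality. The Phragm\'en--Lindel\"of principle then extends the bound on $\log\rho$ across the real axis. For real $\te$ we have $T(\te+\frac{\pi i}2)T(\te-\frac{\pi i}2)=|1+\A(\te+\frac{\pi i}2)|^2$. Therefore
$$\log\rho(\te)=\int_{\mathbb R}\log\left|\frac{1+\A'(y+\frac{\pi i}2)}{1+\A(y+\frac{\pi i}2)}\right|\frac{dy}{\pi\cosh(\te-y)} .$$
The logarithm is uniformly bounded: for $|y|\le L-C$ use \eqref{plateau}, and elsewhere a nearby root keeps $|\A|$ away from $1$. It decays doubly exponentially in $|y|-L$. Expanding the kernel gives the statements about $\rho$.
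\end{proof}

The same holds near $\te=-L$, after the reflection $\te\to-\te$, $(\kappa,\kappa')\to(-\kappa,-\kappa')$.

\section{The linear kink equation}\label{kink}

In the rest of the paper $0<\Re\al<2$ unless stated otherwise, and $|\tau|$ is small. On decaying functions holomorphic in the strip, the residue theorem gives $\star=-w$, where
$$w=\sum_nw_n\delta_{\te_n},\qquad w_n=\frac{2\pi}{\rho(\te_n)\,\partial\varphi(\te_n)}>0 .$$
Hence on $\X_\tau$
\begin{equation}\label{factor}
1+V\mu=(1+V)(1-Kw).
\end{equation}
For a pair of kinks we write $w^+$ instead of $w$. We represent it by the contour integral, with the contour closed by a vertical segment to the left of all roots. Let $1_>$ and $1_<$ be the measure $d\te$ on the positive and the negative half-line. Put
$$\mu_>=1_>-w^+,\qquad\mu^+=1_<+\mu_> .$$
Moving the half-line to $\Im\te=\epsilon$, we see that $\mu_>$ has the same density as $\mu$ far to the right.

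\begin{lem}\label{inv}
The operator $1-Kw^+$ is invertible on $\X_\tau$ for $\al$ outside a discrete subset of the strip. The ground state satisfies {\rm(A3)}.
\end{lem}

\begin{proof}
The operator differs from the Wiener--Hopf operator $1-K1_>$ by the compact operator $K\mu_>$. The symbol $1-\hat K$ does not vanish on $\Re k=\tau$. Its winding number is zero, as one sees by deforming to $\al=1$, $\tau=0$, where
$$\hat K_1(iy)=-\frac{\cosh\frac\pi2(1-p)y}{\cosh\frac\pi2(1+p)y}<0 .$$
By Krein's theorem \cite{Kr} these two facts imply that $1-K1_>$ is invertible on the half-line, in the weighted sup norm. The equation itself extends solutions to the strip. So $1-Kw^+$ is Fredholm of index zero.

A null vector satisfies $g=Kw^+g=-V\mu^+g$, so it decays exponentially at both ends. For $\al=1$ we get
$$\sum_nw_n|g(\te_n)|^2=\sum_{m,n}w_mw_n\overline{g(\te_m)}K_1(\te_m-\te_n)g(\te_n)\le0,$$
whence $g=0$. The analytic Fredholm theorem gives the first claim. The same inequality for $w$, together with \eqref{factor}, gives (A3) at $\al=1$.
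\end{proof}

\begin{prop}\label{exact}
Let $2\bn<\s<1$. The equation $g=e^{-\s\te}+Kw^+g$ has a solution such that $g\sim A(\kappa,\kappa')e^{-\te}$ for $\Re\te\to+\infty$, where
\begin{equation}\label{A}
A(\kappa,\kappa')=\frac{\varpi^{\s-1}\,\Gamma(\s)\Gamma(\frac12-\chi)}{2^\s\nu\sqrt\pi\,\Gamma(1-\chi)}
\prod_\pm\frac{\Gamma\bigl(1-\frac12(\s-\la\pm\la')\bigr)}{\Gamma\bigl(\frac12(\s+\la\pm\la')\bigr)} .
\end{equation}
\end{prop}

\begin{proof}
We look for $g$ as the finite difference of a function with poles at the Bethe roots, in the spirit of the master function of \cite{BG,AB}. Put
$$u(\te)=\int_{\mathbb R}e^{\s(y-\te)}J(y,\te)Y'(y,\te)\,dy,\qquad\phi=\frac u{\mathsf Q},\qquad g=\frac{\phi^+-\phi^-}{2\pi i}.$$
The integral converges, since $JY'$ is $O(e^{-y})$ at $+\infty$ and $O(e^{-2\bn y})$ at $-\infty$. By the invariance of $J$,
$$u^\pm(\te)=\int_{\mathbb R\mp\pi i}e^{\s(y-\te)}JY'_\pm\,dy .$$
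At a Bethe root $J$ is proportional to $Y$. Then $JY'_\pm=O(e^{-y})$ in the whole strip between $\mathbb R\mp\pi i$ and $\mathbb R$, and both contours can be moved to the real axis. Now \eqref{stokes} gives
$$u^++u^-=T'u\qquad\text{at }\te=\te_n .$$
At the same point $\mathsf Q^-=-\mathsf Q^+$ and $T\,\partial\mathsf Q=i\mathsf Q^+\partial\varphi$. Hence
$$g(\te_n)=\frac{T'u}{2\pi i\,\mathsf Q^+},\qquad
\operatorname*{res}_{\te=\te_n}\phi=\frac{Tu}{i\mathsf Q^+\partial\varphi}=w_n\,g(\te_n).$$
By \eqref{asu},
$$g\sim-\frac{\sin\pi\chi}\pi\,C_\infty\varpi^{\s-1}e^{-\te}.$$

It follows that
$$e^{\s\te}\Bigl(\phi(\te)-\sum_n\psi(\te-\te_n)w_ng(\te_n)\Bigr)=e^{\s\te}\phi-2\nu\sum_n\frac E{E-E_n}e^{\s\te_n}w_ng(\te_n)$$
is an entire function of $E$, bounded on the imaginary axis. Here $E_n$ is the value of $E$ at $\te_n$. The function $e^{(\s+\la)\te}u$ has positive coefficients in $-E$, so its order is $1/2\nu$ by Lemma \ref{wkb}. Our entire function is thus a quotient of functions of order less than one. By the Phragm\'en--Lindel\"of principle it is constant.

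At $E=0$ the solutions $J,Y'$ are Bessel functions of $e^y$. So the constant is given by the Weber--Schafheitlin integral \cite[6.576.5]{GR} and Gauss' summation:
$$C_0=\int_0^\infty\xi^{\s-1}\mathrm I_\la(\xi)\mathrm K_{\la'}(\xi)\,d\xi
=2^{\s-2}\Gamma(1-\s)\prod_\pm\frac{\Gamma\bigl(\frac12(\s+\la\pm\la')\bigr)}{\Gamma\bigl(1-\frac12(\s-\la\pm\la')\bigr)} .$$
Taking the finite difference we get $g=-\pi^{-1}\sin(\pi\s)\,C_0e^{-\s\te}+Kw^+g$. After normalisation, $A=\varpi^{\s-1}C_\infty\sin\pi\chi/(C_0\sin\pi\s)$, which is \eqref{A}.
\end{proof}

\section{The limit $MR\to0$}

Put $\gamma(y)=\Gamma(y)/\Gamma(1-y)$ and
$$\Pi(\al)=\prod_{\pm,\pm}\gamma\Bigl(\frac\nu2(2-\al\pm\kappa\pm\kappa')\Bigr),$$
where the product is over the four choices of signs.

\begin{thm}\label{th2}
Let $0<p<1$ and $-p<\kappa,\kappa'<p$, and let $\Lambda$ be built from the ground states. Locally uniformly for $\al$ outside a closed discrete subset of $\mathbb C$,
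\begin{equation}\label{UV}
\lim_{r\to0}\Bigl(\frac{\varpi r}4\Bigr)^{2-2\s}\Lambda(\al)=\frac{\gamma(\s)\gamma(\chi)\gamma(\frac12-\chi)}{2\nu\,\Pi(\al)} .
\end{equation}
\end{thm}

We write the product of $m$ shifted values of $\Lambda$ as a determinant and bound it from above. Vitali's theorem then reduces everything to $m=1$ and one interval of $\al$. The decomposition \eqref{matrix} used for the bound is of the kind conjectured for equal twists in \cite{HR1}.

Fix $m$ and put $\s_a=\s+2\nu a$ for $a\ge0$. In the left half-plane $\hat K$ has poles at $-\s_a$. There $\hat V$ has poles at the odd integers and at $(\al-2j)/p$, $j\ge1$. We discard those $\al$ for which Lemma \ref{inv} fails for the right or the reflected left kinks. We also discard those for which one of the points $-\s_a$, $(\al-2j)/p$ with real part at least $-2m-1$ meets another one or an integer. This set is discrete in the strip, and all estimates are locally uniform outside it. We take $\tau<0$ and a generic $s\in(2m,2m+1)$.

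\subsection{A determinant}
In the next lemma $\mu_>$ may be any finite measure on a right half-strip which agrees with $\mu$ far to the right.

\begin{lem}\label{exp}
Let $g=g^0-V\mu_>g$ be bounded in the half-strip. Suppose that, up to $O(e^{-s\te})$, $g^0$ is a combination of $e^{k\te}$ with $k$ among the left poles of $\hat V$. Then
$$g=(1-\eta)\sum_{i=1}^m\ell_i(g)e^{-(2i-1)\te}+\sum_{k,l}c_{kl}\te^le^{k\te}+O(e^{-2m\te}),$$
where the second sum is finite and runs over non-integer $k=(\al-2j)/p-n$, $j\ge1$, $n\ge0$. The coefficients $\ell_i(g)$ are bounded in terms of the bounds on $g$, $g^0$, $\mu_>$ and those in {\rm(A1), (A2)}.
\end{lem}

\begin{proof}
If $g$ has an expansion to some order, then $\mu_>g$ has one to the next order. Shifting the line of integration gives the expansion of $V\mu_>g$. Each term $e^{k\te}$ is multiplied by $\hat V(k)$, and new terms come from the poles of $\hat V$. A new power of $\te$ can arise only when $k$ is itself a pole. Finitely many such steps give an expansion of $g$, with the stated bounds.

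Suppose that to some order the terms with integer exponents sum to $1-\eta$ times an odd series. Since $(1-\rho^{-1})(1-\eta)=-2\eta$, the corresponding terms of $\mu_>g$ are even to the next order. At negative even integers $\hat V=-\frac12$. So no power of $\te$ arises, and the integer terms of $g-\frac12(1-\rho^{-1})g=g/(1-\eta)$ are odd to the next order.
\end{proof}

Now fix $r$. For $j\ge1$ let $P_j$ be the sum of the unbounded terms in the asymptotic series of $(1-\eta)e^{-(2j-1)\te}$ at $-\infty$. It equals $e^{-(2j-1)\te}+P_j^{\rm ev}$, where $P_j^{\rm ev}$ is an even polynomial in $e^{-\te}$. The measure $\mu P_j-2P_j^{\rm ev}d\te$, with $d\te$ on the upper line, has bounded density at $-\infty$. So there is a unique $g_j=P_j+h_j$ with $h_j\in\X_\tau$ and
\begin{equation}\label{gj}
h_j+V(\mu g_j-2P_j^{\rm ev}d\te)=0 .
\end{equation}
It does not depend on the small negative $\tau$.

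Let us define the symbol of an exponential on a half-line by analytic continuation. Then a pure exponential has symbol zero, and \eqref{gj} reads
\begin{equation}\label{mellin}
\hat g_j+\hat V\,\widehat{\mu g_j}=0 .
\end{equation}
Lemma \ref{exp} applies to $g_j$, because at $+\infty$ the term $P_j^{\rm ev}$ cancels against $2V(1_>P_j^{\rm ev})$. We claim that
\begin{equation}\label{det}
D_m(\al):=\det\bigl(\ell_i(g_j)\bigr)_{i,j=1}^m=\prod_{l=0}^{m-1}\Lambda(\al+2lp).
\end{equation}
Both sides are holomorphic in the strip outside a discrete set. For $m=1$ the claim is \eqref{Lambda}, since $\hat V$ has the residue $-b$ at $k=-1$.

Let $j\ge2$ and $\Re\al<2-2p$. The function $g=g_j-\ell_1(g_j)\Lambda^{-1}g_1$ has $\ell_1(g)=0$. Also $\Re(\al-2)/p<-2$. By Lemma \ref{exp}, $e^{2\te}g$ decays exponentially at $+\infty$, so it belongs to $P_{j-1}+\X_\tau$. It satisfies \eqref{mellin} at $\al+2p$, because $\hat V_{\al+2p}(k+2)=\hat V_\al(k)$. Hence it is $g_{j-1}$ at $\al+2p$. Column operations give $D_m(\al)=\Lambda(\al)D_{m-1}(\al+2p)$, and \eqref{det} follows by induction and analyticity.

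\subsection{The upper bound}
For small $r$, \eqref{plateau} allows us to cut the contour into two loops, closed at $\Re\te=\pm(L-C)$. Accordingly $w=w^++w^-$. By Lemma \ref{data}, after translation by $\pm L$ the operators $Kw^\pm$ converge in norm to the kink operators. Translations preserve operator norms on $\X_\tau$. Further,
$$1-Kw=(1-Kw^+)(1-Kw^-)-Kw^+Kw^- .$$
The last term tends to zero in norm, because the loops move apart and $e^{-\tau\te}K(\te)$ decays exponentially. So the inverses of $1-Kw^\pm$, $1-Kw$ and $1+V\mu$ are uniformly bounded.

First we place the origin of $\te$ at $-L$ and consider $g=e^{-(2j-1)L}g_j=P+h$. In this variable the coefficients of $P$ are uniformly bounded. By \eqref{gj} so is the norm of $h$. Equation \eqref{mellin} is equivalent to
$$\hat h=\hat K\bigl(\widehat{w^+g}+\widehat{w^-g}\bigr).$$
We invert this on $\Re k=\tau$, and in the second term move the line to $\Re k=-s$. Away from its poles $\widehat{w^-g}$ is uniformly $O(e^{\epsilon|\Im k|})$, while $\hat K=O(e^{-\pi p|\Im k|})$. These poles come from the growing part $P-2P^{\rm ev}$ of $w^-g$. Since $\hat K(-n)=(-1)^{n+1}$, they contribute exactly $-P$. Therefore
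\begin{equation}\label{source}
g=Kw^+g+\sum_{\Re\s_a<s}B_{aj}e^{-\s_a\te}+O(e^{-s\te}),\qquad
B_{aj}=-\frac{2\nu}\pi\sin(\pi\s_a)\,\widehat{w^-g}(-\s_a),
\end{equation}
with uniform bounds on $B_{aj}$ and on the remainder.

Next we place the origin at $+L$. Let $F$ be $e^{-\s_a\te}$, or a holomorphic function with $|F|\le|e^{-s\te}|$. The equation $g=F+Kw^+g$ has the solution $g=F+H$, where $H=(1-Kw^+)^{-1}Kw^+F$ is uniformly bounded in $\X_\tau$. From $H=V(w^+g-H)$ we get
$$g=\bigl(F+V1_>F-V1_<H\bigr)-V\mu_>g .$$
The bracket satisfies the hypothesis on $g^0$ in Lemma \ref{exp}. Indeed, the term $e^{-\s_a\te}$ cancels because $\hat V(-\s_a)=-1$. So the numbers $\ell_i(g)$ are uniformly bounded. For $F=e^{-\s_a\te}$ we call them $A_{ia}$.

We apply this to each term of \eqref{source} and return to the original variable:
\begin{equation}\label{matrix}
\ell_i(g_j)=e^{2(i+j-1)L}\Bigl(\sum_{\Re\s_a<s}e^{-2\s_aL}A_{ia}B_{aj}+O(e^{-2sL})\Bigr).
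\end{equation}
In the expansion of the determinant by columns each term of rank one can occur at most once. Since $s>\Re\s_{m-1}$, we obtain
\begin{equation}\label{bound}
|D_m(\al)|\le C\prod_{l=0}^{m-1}\bigl|e^{(2+4l-2\s_l)L}\bigr| .
\end{equation}
The exponent $2+4l-2\s_l$ is the value of $2-2\s$ at $\al+2lp$.

\subsection{Computation of the limit}
Let $0<\al<1-p$, so that $\s>1$. By \eqref{matrix},
$$e^{(2\s-2)L}\Lambda=A_{10}B_{01}+o(1).$$
With the origin at $+L$ and at $-L$ respectively, the two factors are given by convergent integrals:
\begin{alignat*}{2}
A_{10}&=b\Bigl(\int e^\te H\,d\mu^+-\int e^{(1-\s)\te}dw^+\Bigr),&\quad H&=K(w^+H+w^+e^{-\s\te}),\\
B_{01}&=-\frac{2\nu}\pi\sin\pi\s\Bigl(\int e^{\s\te}h\,dw^-+\int e^{(\s-1)\te}dw^-\Bigr),&\quad h&=K(wh-\mu e^{-\te}).
\end{alignat*}
Both converge to the same expressions for the kinks. For $A_{10}$ this follows from the norm convergence of $Kw^+$. For $B_{01}$ we also use that, seen from $-L$, the operator $Kw^+$ tends to zero strongly.

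For the kinks, $A_{10}$ is holomorphic in $\al$ outside the discarded set. By Proposition \ref{exact} it equals \eqref{A} for $2\bn<\s<1$, hence also for the present values of $\al$.

In the limiting expression for $B_{01}$ change $\te$ to $-\te$. The measures become $w^+,\mu^+$ for the twists $-\kappa,-\kappa'$. The function $h$ becomes a solution of $h=K^t(w^+h-\mu^+e^\te)$, where $K^t$ is the transposed kernel. Pairing this equation with the equation for $H$ at the same twists gives
$$\int e^{-\s\te}h\,dw^+=-\int e^\te H\,d\mu^+ .$$
Since $b=\pi^{-1}\tan\pi\chi$, we conclude that
$$\lim_{r\to0}e^{(2\s-2)L}\Lambda=2\nu\sin\pi\s\,\cot\pi\chi\;A(\kappa,\kappa')A(-\kappa,-\kappa').$$
Inserting \eqref{A} and using $\sin(\pi y)\Gamma(y)^2=\pi\gamma(y)$, we get \eqref{UV} on the interval $0<\al<1-p$.

Now consider the product of the expressions under the limit in \eqref{UV}, taken at $\al,\al+2p,\dots,\al+2(m-1)p$. By \eqref{det} and \eqref{bound} it is locally bounded as $r\to0$ in the strip $0<\Re\al<2$, outside a discrete set. For $m=1$ it converges on an interval. By Vitali's theorem it converges throughout, and the limit is the right side of \eqref{UV}.

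For general $m$, the cases $1$ and $m-1$ show that the product converges for $0<\Re\al<2-2p$, to the product of the right sides. Vitali's theorem again extends this to the whole strip. Dividing the result for $m+1$ by that for $m$, we get \eqref{UV} for $2mp<\Re\al<2+2mp$. These strips overlap and cover $\Re\al>0$. Finally, both sides of \eqref{UV} are inverted by $\al\to2-2p-\al$: the left by Theorem \ref{th1}, and the right because $\chi\to-\chi$, $\s\to2-\s$. This covers the rest of the plane and proves Theorem \ref{th2}.\qed

\subsection{Comparison with the three-point function}
In the fermionic description \cite{JMS,BS1}, the ratio of one-point functions is $\Lambda$ times the same ratio on the plane \cite{LZ}:
$$\frac{\langle\Phi_{\al+2p}\rangle}{\langle\Phi_\al\rangle}=\bigl(\boldsymbol\mu\Gamma(\nu)\bigr)^{2\al+2p}\,\frac{\gamma(\s-\nu)\gamma(\frac12+\chi)\gamma(-\chi)}{2\nu}\,\Lambda(\al).$$
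The dimensional coupling $\boldsymbol\mu$ is related to the mass by $\boldsymbol\mu\Gamma(\nu)=(\pi\varpi M/2)^\nu$, see \cite[(1.13)]{JMS}. We have $\gamma(\chi)\gamma(-\chi)=-\chi^{-2}$ and $\gamma(\s)=-(1-\s)^2\gamma(\s-1)$. So Theorem \ref{th2} says that for $MR\to0$
\begin{equation}\label{dozz}
\frac{\langle\Phi_{\al+2p}\rangle}{\langle\Phi_\al\rangle}\sim\boldsymbol\mu^2\Gamma(\nu)^2R^{2\s-2}\,\frac{\gamma(\s-\nu)\gamma(\s-1)}{\Pi(\al)} .
\end{equation}
The right side is the ratio of the Liouville three-point functions \cite{DO,ZZ} of $\Phi_{\al+2p}$ and $\Phi_\al$ between $\Phi_{1-\kappa'}$ and $\Phi_{1+\kappa}$ on the cylinder. For $\kappa=\kappa'$ it is the expected asymptotics \cite[(4.1)--(4.4)]{HR1}.

\section{Conclusion}

The shift identity of \cite{BS2} holds for all $p>0$ and all complex $\al$. Its proof uses only the properties (A1)--(A3) of the Matsubara data, and not the DDV equation. The standard asymptotics of $\omega$ follow from smoothness on a torus, which is preserved by the shift.

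For $0<p<1$ we have constructed the ground state data and proved \eqref{dozz} with three independent parameters $\al,\kappa,\kappa'$. Thus the ratios of primary one-point functions defined by $\omega$ do tend to those of the Generalised Minimal Model. For $\rho=1$ the determinant \eqref{det} is, up to normalisation, the one used in \cite{JMS,HR1}. So in this range of $p$ its conformal limit, tested numerically in \cite{HR1}, is now established for every $m$.

For $p\ge1$ the kernel $K_0$ is no longer positive and the products \eqref{Q} diverge, so the conformal limit needs a different treatment of the DDV equation. We have not considered the conformal limit for excited states or for descendants. We have also taken the scaled integral equations as the definition of $\omega$, without proving the convergence of the lattice model to them.

\end{document}
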